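# Density of states of a trapped Bose gas from the hydrodynamic to the single-particle regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotic number of Bogoliubov excitations below an energy $\epsilon$ for a large three-dimensional condensate in a smooth trap of arbitrary shape. It equals the usual semiclassical count multiplied by the surface average of a universal function of $\epsilon/\epsilon_s$, where $\epsilon_s$ is the energy scale of the boundary layer. In a harmonic trap the formula holds for all $\epsilon\gg\hbar\bar\omega$, uniformly in the interaction strength, and $\epsilon_s$ is of order $(\hbar^2\bar\omega^2\mu)^{1/3}$. The semiclassical approximation has relative error $O((\epsilon_s/\epsilon)^{3/4})$ from $\epsilon_s$ up to any fixed multiple of $\mu$. Far below $\epsilon_s$ it is too large by an unbounded factor, and the $\epsilon^{5/2}$ law gives way to an explicit $\epsilon^4$ law. For $\epsilon_s\ll\epsilon\ll\mu$, Hartree-Fock theory yields asymptotically one half of the states. These statements are proved for the exact Gross-Pitaevskii ground state.

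## I. INTRODUCTION

The thermodynamics of a trapped condensate is governed by the number $\mathcal N(\epsilon)$ of elementary excitations with energy below $\epsilon$. Dalfovo, Giorgini, Guilleumas, Pitaevskii and Stringari [1] computed it from the Bogoliubov equations in a spherical trap. Their numerical results lay well below the count of hydrodynamic modes [2], and close to both Hartree-Fock (HF) theory and the semiclassical approximation [3,4]. The semiclassical formula was expected to apply for $\epsilon\gg\hbar\bar\omega$, where $\bar\omega$ is the geometric mean of the trap frequencies. It gives $\mathcal N\propto\epsilon^{5/2}$ well below the chemical potential $\mu$. This became the standard description [5].

Several related problems have been solved. WKB levels were obtained for spherical traps [6]. The boundary layer of the condensate [7] was analyzed rigorously for radial harmonic traps [8] and general planar traps [9]. The modes of a flat surface were studied by Al Khawaja, Pethick and Smith [10] and by Anglin [11]. For second-order operators that degenerate at a boundary, as the hydrodynamic operator does, the eigenvalue asymptotics goes back to Vulis and Solomyak [12]; see also Ref. [13]. To our knowledge, none of this work establishes the counting function of the full Bogoliubov problem.

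Here we derive that function without assuming any symmetry of the trap. One formula covers the hydrodynamic, crossover and semiclassical regimes. Reference [1] estimated that the surface modes stop being hydrodynamic at an energy proportional to $\mu^{1/3}$. We show that this scale, rather than $\hbar\bar\omega$, is also the threshold for the semiclassical density of states.

Section II prepares the equations and Sec. III states the result. Sections IV and V contain the proof, and Sec. VI gives applications.

## II. BOGOLIUBOV THEORY

### A. Equations and counting principle

Write the trap as $V_{ext}(\mathbf r)=\mu[1-W(\mathbf r/R)]$, and set

$$x=\mathbf r/R,\qquad E=\epsilon/\mu,\qquad h=\frac{\hbar}{R\sqrt{2m\mu}},\qquad d=h^{2/3}.$$

The function $W$ is fixed, smooth, positive somewhere, and tends to $-\infty$ at infinity. We assume that $F=|\nabla W|$ does not vanish on the surface $\Sigma=\{W=0\}$. The Thomas-Fermi limit is $h\to0$.

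Let $y$ be the signed distance from $\Sigma$, positive inside. Near $\Sigma$ we use normal coordinates $(\sigma,y)$ with $\sigma\in\Sigma$. We write $W_\pm=\max(\pm W,0)$. The positive constants $c,C$ do not depend on $h$ or $E$, and $\simeq$ means that the ratio tends to 1.

For repulsive coupling $g$ and order parameter $\Psi_0$, the scaled ground state $\psi=(g/\mu)^{1/2}\Psi_0$ is the positive decaying solution of

$$-h^2\nabla^2\psi-W\psi+\psi^3=0. \tag{1}$$

Put $\rho=\psi^2$. The maximum principle gives $\rho\le\max W$. Define

$$L_-=-h^2\nabla^2-W+\rho,\qquad H_{HF}=L_-+\rho,\qquad L_+=L_-+2\rho .$$

Since $L_-\psi=0$, we have

$$\langle\psi\theta,L_-\psi\theta\rangle=h^2\int\rho|\nabla\theta|^2\ge0, \tag{2}$$

and hence $L_+>0$. For the combinations $\phi_\pm=u\pm v$ of the particle and hole amplitudes, the Bogoliubov equations read

$$L_+\phi_+=E\phi_-,\qquad L_-\phi_-=E\phi_+ . \tag{3}$$

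Let $\mathcal N(E)$ count their eigenvalues in $[0,E)$, with the zero mode included once. Let $\mathcal N_{HF}(E)$ count the eigenvalues of $H_{HF}$ below $E$.

The index of a quadratic form, written $\operatorname{ind}$, is the largest dimension of a subspace on which it is negative definite. For real $\phi=(\phi_+,\phi_-)$ consider

$$Q[\phi]=\int\left(h^2|\nabla\phi|^2+\phi\cdot M\phi\right),\qquad M=\begin{pmatrix}3\rho-W&-E\\-E&\rho-W\end{pmatrix}.$$

A standard Schur complement argument gives

$$\mathcal N(E)=\operatorname{ind}Q. \tag{4}$$

Indeed, Eq. (3) is equivalent to $L_-\phi_-=E^2L_+^{-1}\phi_-$. The operator $L_+^{-1}$ is positive and compact, so the min-max principle gives $\mathcal N(E)=\operatorname{ind}(L_--E^2L_+^{-1})$. With $\xi=\phi_+-EL_+^{-1}\phi_-$,

$$Q[\phi]=\langle\xi,L_+\xi\rangle+\langle\phi_-,(L_--E^2L_+^{-1})\phi_-\rangle ,$$

which proves Eq. (4).

The problem is thus to count the bound states of a matrix Schrödinger operator. We use Dirichlet-Neumann bracketing and the following standard facts [14].

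* If $Q[\phi]\ge Q'[\mathcal J\phi]$ for a linear map $\mathcal J$, then $\operatorname{ind}Q\le\operatorname{ind}Q'$.
* If $\sum_j\chi_j^2=1$, the localization formula gives $Q[\phi]=\sum_jQ^\Lambda[\chi_j\phi]$. Here $\Lambda=h^2\sum_j|\nabla\chi_j|^2$ and $Q^\Lambda[\phi]=Q[\phi]-\int\Lambda|\phi|^2$.
* For $U\ge0$ on $\mathbb R^3$, the Cwikel-Lieb-Rozenblum inequality gives $\operatorname{ind}(-h^2\nabla^2-U)\le Ch^{-3}\int U^{3/2}$.

### B. The ground state

Let $q$ be the Hastings-McLeod function [15], the unique positive solution of

$$q''=(q^2-z)q,\qquad q(-\infty)=0,\qquad q\simeq\sqrt z\quad(z\to+\infty).$$

The estimates we need are of the type obtained in Refs. [8,9]. We prove them for general three-dimensional traps.

**Lemma 1.** For small $h$:

(a) $|\rho-W_+|\le Cd$ everywhere, and $|\rho-W|\le Ch^2/W^2$ where $W>0$.

(b) $\rho(\sigma,zd)/d\to F^{2/3}q^2(F^{1/3}z)$ as $h\to0$, uniformly for $\sigma\in\Sigma$ and bounded $z$.

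(c) $\rho\ge c(W_++d)$ where $y\ge-2d$.

*Proof.* The ratio $\psi_1/\psi_2$ of a positive subsolution and a positive supersolution of Eq. (1) has no interior maximum greater than 1. At such a point $\nabla^2\psi_1/\psi_1\le\nabla^2\psi_2/\psi_2$, whereas the equation gives the strict opposite inequality.

Take a ball of radius $d$ about a point $x_0$ with $W_0=W(x_0)\ge0$. The Keller-Osserman barrier

$$\Big(\sup_{\rm ball}W_+\Big)^{1/2}+\frac{\sqrt8\,hd}{d^2-|x-x_0|^2}$$

is a supersolution there. If $\inf_{\rm ball}W>\pi^2d$, the first Dirichlet eigenfunction of the ball, scaled to have maximum $(\inf_{\rm ball}W-\pi^2d)^{1/2}$, is a subsolution. Therefore

$$W_0-Cd\le\rho(x_0)\le C(W_0+d).$$

Where $W\le0$ the function $\psi$ is subharmonic, so $\rho\le Cd$. This proves (a) wherever $W$ is at most a fixed multiple of $d$.

If $W_0/d$ is large, use a ball of radius $r=cW_0$ on which $W_0/2\le W\le2W_0$. The difference $\chi=\psi-\sqrt W$ satisfies

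$$-h^2\nabla^2\chi+\psi(\psi+\sqrt W)\chi=h^2\nabla^2\sqrt W .$$

On this ball the coefficient of $\chi$ is at least $W_0/4$, the right side is $O(h^2W_0^{-3/2})$, and $|\chi|\le C\sqrt{W_0}$. For $C'$ large enough, the maximum principle gives

$$|\chi|\le C\sqrt{W_0}\,|x-x_0|^2/r^2+C'h^2W_0^{-5/2}.$$

Evaluating at $x_0$ completes (a).

For (b), consider $d^{-1/2}\psi(\sigma_h+dX)$ with $\sigma_h\to\sigma$. By (a) and elliptic estimates, subsequences converge locally to solutions of

$$\nabla^2p=(p^2-Fz)p,\qquad |p^2-Fz_+|\le C,$$

where $z$ is the inward normal component of $X$. These limits are positive by the strong maximum principle.

We show that there is only one such solution. Given two, their ratio $p_1/p_2$ tends uniformly to 1 as $z\to+\infty$. By Harnack's inequality, $t=\sup_{z\ge0}p_1/p_2$ is finite. Suppose $t>1$. In $z<0$ the function $(p_1-tp_2)_+$ is bounded and subharmonic, and it vanishes at $z=0$. It therefore vanishes identically, so $p_1\le tp_2$ everywhere.

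After translating parallel to the plane $z=0$ and passing to a limit, we obtain two positive solutions whose ratio attains the maximum $t>1$. This is impossible. Thus $p_1\le p_2$, and by symmetry $p_1=p_2$.

Uniqueness implies that $p$ depends only on $z$, so $p=F^{1/3}q(F^{1/3}z)$. This proves (b). Statement (c) follows from (a) where $W/d$ is large, and from (b) elsewhere. ∎

## III. DENSITY OF STATES

With the Thomas-Fermi density, the semiclassical count of Ref. [1] and its HF analogue are

$$\mathcal N^{sc}=\frac1{6\pi^2h^3}\int\Big(\sqrt{W_+^2+E^2}-|W|\Big)_+^{3/2}dx,\qquad \mathcal N^{sc}_{HF}=\frac1{6\pi^2h^3}\int(E-|W|)_+^{3/2}dx. \tag{5}$$

For small $E$ both integrals concentrate near $\Sigma$, since any region $W\ge c$ contributes only $O(E^3)$. We apply the coarea formula together with

$$\int_0^1(1-t)^{3/2}dt=\tfrac25,\qquad\int_0^\infty\big(\sqrt{t^2+1}-t\big)^{3/2}dt=\tfrac65 .$$

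The Bogoliubov count involves $\frac25+\frac65$ and the HF count involves $\frac25+\frac25$. Hence, as $E\to0$,

$$\mathcal N^{sc}\simeq2\,\mathcal N_{HF}^{sc}\simeq\frac{4E^{5/2}}{15\pi^2h^3}\oint_\Sigma\frac{d\sigma}F . \tag{6}$$

To describe the departure from Eq. (5), introduce the operator on the line

$$A(s)=-\partial_z^2+\begin{pmatrix}3q^2-z&-s\\-s&q^2-z\end{pmatrix}.$$

Its negative spectrum is discrete, because the lower eigenvalue of the matrix tends to $0$ at $+\infty$ and to $+\infty$ at $-\infty$. Denote the negative eigenvalues by $-k_n(s)^2$ and define

$$\Phi(s)=\frac1{4\pi}\sum_nk_n(s)^2,\qquad G(s)=\frac{15\pi^2}{4}\,\frac{\Phi(s)}{s^{5/2}} . \tag{7}$$

The $k_n(s)$ are the wave numbers at which the flat-surface problem of Refs. [10,11] has a mode of energy $s$. Neither $\Phi$ nor $G$ depends on the trap or on the coupling.

**Theorem.** Fix $E_1>0$. Let $\langle\cdot\rangle_\Sigma$ denote the average over $\Sigma$ with weight $d\sigma/F$.

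(i) The function $\Phi$ is finite, positive and continuous for $s>0$, and

$$\Phi(s)\simeq\frac{\pi s^4}{128}\quad(s\to0),\qquad\Phi(s)\simeq\frac{4s^{5/2}}{15\pi^2}\quad(s\to\infty). \tag{8}$$

(ii) If $h\to0$ and $E/h\to\infty$ with $E\le E_1$, then

$$\boxed{\;\mathcal N(E)\simeq\mathcal N^{sc}(E)\,\Big\langle G\big(E/(hF)^{2/3}\big)\Big\rangle_\Sigma\;} \tag{9}$$

(iii) There are constants $C_0,C$ such that, for small $h$ and $C_0d\le E\le E_1$,

$$\left|\frac{\mathcal N}{\mathcal N^{sc}}-1\right|+\left|\frac{\mathcal N_{HF}}{\mathcal N_{HF}^{sc}}-1\right|\le C\left(\frac dE\right)^{3/4}. \tag{10}$$

(iv) In a harmonic trap with fixed frequency ratios, Eq. (9) holds whenever $\epsilon/\hbar\bar\omega\to\infty$. No upper bound on the energy and no condition on the strength of the repulsion is needed.

In physical units, the local surface thickness is $\delta=(\hbar^2/2m|\nabla V_{ext}|)^{1/3}$. The associated energy is $\epsilon_s=\hbar^2/2m\delta^2=\mu(hF)^{2/3}$. For $\epsilon\ll\mu$, Eqs. (6) and (9) reduce to a surface integral,

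$$\mathcal N(\epsilon)\simeq\oint\frac{dA}{\delta^2}\,\Phi(\epsilon/\epsilon_s). \tag{11}$$

Since $G(s)\simeq(15\pi^3/512)s^{3/2}$ for small $s$, the semiclassical count is too large by a factor of order $(\epsilon_s/\epsilon)^{3/2}$ when $\epsilon\ll\epsilon_s$.

## IV. SURFACE EXCITATIONS

This section treats energies of order $d$ and below. We count the states in a thin layer around $\Sigma$ and show that the remaining ones are negligible.

### A. Two counting estimates

Suppose $\Lambda\le Ch^2/y^2$. For $y\ge h^2/E^2$, Lemma 1 shows that the lower eigenvalue of $M-\Lambda$ satisfies

$$(\rho-W)-\big(\sqrt{\rho^2+E^2}-\rho\big)-\Lambda\ \ge\ -\frac{Ch^2}{y^2}-\frac{E^2}{2\rho}\ \ge\ -\frac{CE^2}{y}.$$

On functions supported in $y\ge t$, with $t\ge h^2/E^2$, the Cwikel-Lieb-Rozenblum inequality then gives

$$\operatorname{ind}Q^\Lambda\le C(E/h)^3\,t^{-1/2}. \tag{12}$$

For the layer, let $I$ be either a bounded interval with weight $w=1$, or a bounded subinterval of $(0,\infty)$ with weight $w=z$. Functions are required to vanish at those ends of $I$ where $w\neq0$. For $I=(0,K)$ and $w=z$, the Cauchy-Schwarz inequality gives

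$$\theta(z)^2\le\ln(K/z)\int_0^Kz'\,\theta'(z')^2\,dz'. \tag{13}$$

**Lemma 2.** Let $\alpha>0$ be continuous on $\Sigma$, and let $B$ be a continuous symmetric matrix on $\Sigma\times\bar I$. Set

$$\mathcal T_b[\phi]=\oint_\Sigma\int_I\left[\alpha w\left(|\partial_z\phi|^2+b^2|\nabla_\sigma\phi|^2\right)+\phi\cdot B\phi\right]dz\,d\sigma .$$

Let $S(\sigma)$ be the sum of the moduli of the negative eigenvalues of $-w^{-1}\partial_zw\partial_z+B/(\alpha w)$ in $L^2(I,w\,dz)$. Then

$$\lim_{b\to0}b^2\operatorname{ind}\mathcal T_b=\frac1{4\pi}\oint_\Sigma S\,d\sigma .$$

The limit is unaffected by changes of $\alpha$ and $B$ that tend uniformly to zero.

*Proof.* Divide $\Sigma$ into finitely many small curvilinear triangles. On each, bound the form from above and below by forms whose coefficients do not depend on $\sigma$. Impose Dirichlet conditions on the sides for the upper form and Neumann conditions for the lower one.

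The variables now separate. Let $-\kappa_n$ be the negative eigenvalues of the problem in $z$, and let $\lambda_i$ be the Laplace-Beltrami eigenvalues of the triangle. The index is $\sum_n\#\{i:b^2\lambda_i<\kappa_n\}$. By the two-dimensional Weyl law, $b^2$ times this number tends to the area of the triangle times $\sum_n\kappa_n/4\pi$, for either boundary condition.

The one-dimensional form domain embeds compactly in $L^2(I,dz)$; for the degenerate weight this follows from Eq. (13). Hence there are finitely many $\kappa_n$, and their sum depends continuously on $B/\alpha$ in the supremum norm. Refining the triangulation proves both claims. ∎

In a layer of vanishing thickness, the Jacobian and metric factors of the coordinates $(\sigma,y)$ are $1+o(1)$. The last sentence of Lemma 2 covers them.

### B. The crossover region

Let $E/d\to s\in(0,\infty)$. Put $y=zd$ and fix a large $K$. Since $h^2/d^2=d$, Lemma 1(b) shows that on $|z|<K$ the form $Q/d^2$ is of the type in Lemma 2, with $b=d$ and $\alpha=w=1$.

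The one-dimensional operator is the Dirichlet restriction to $(-K,K)$ of an operator unitarily equivalent to $F^{2/3}A(sF^{-2/3})$. Call its eigenvalue sum $S_K$. By the min-max principle, $S_K$ increases to $4\pi F^{2/3}\Phi(sF^{-2/3})$ as $K\to\infty$. Trial functions supported in the layer give

$$\liminf d^2\mathcal N\ge\frac1{4\pi}\oint S_K\,d\sigma .$$

For the upper bound, localize to the three regions $y\ge Kd/2$, $|y|\le Kd$ and $y\le-Kd/2$. The error satisfies $\Lambda\le Cd/K^2$ and is supported where the regions overlap.

* In the outer region, $M-\Lambda\ge-W-E-\Lambda>0$ for large $K$.
* The inner region contributes at most $Cs^3d^{-2}K^{-1/2}$, by Eq. (12).
* In the layer, $\Lambda$ lowers the one-dimensional operator by at most $C/K^2$. Its potential is bounded below independently of $K$, so it has $O(K)$ eigenvalues below $C/K^2$. Thus $S_K$ increases by $O(1/K)$.

We obtain

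$$\limsup d^2\mathcal N\le\frac1{4\pi}\oint S_K\,d\sigma+O(K^{-1/2}).$$

The right side is finite for each $K$. Letting $K\to\infty$ in the two bounds gives

$$d^2\mathcal N(E)\longrightarrow\oint_\Sigma F^{2/3}\,\Phi(sF^{-2/3})\,d\sigma<\infty. \tag{14}$$

### C. The hydrodynamic region

Now let $E/h\to\infty$ and $E/d\to0$. The relevant depth is $b=h^2/E^2$, which satisfies

$$b\to0,\qquad d/b=(E/d)^2\to0,\qquad E/b=(E/d)^3\to0 .$$

We shall prove that

$$\mathcal N(E)\simeq\frac\pi{128}\left(\frac Eh\right)^4\oint_\Sigma\frac{d\sigma}{F^2}. \tag{15}$$

This is a boundary law of the kind known for degenerate operators [12,13]. The task is to obtain it from Eq. (3) throughout the stated range.

The one-dimensional operator that appears is

$$-z^{-1}\partial_zz\,\partial_z-\gamma/z, \tag{16}$$

the radial part of the two-dimensional hydrogen atom. On the half-line its eigenvalues are $-\gamma^2/(2n+1)^2$ for $n=0,1,\dots$. Their moduli sum to $\pi^2\gamma^2/8$.

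*Lower bound.* Fix $0<\eta<K$. Take $\theta$ supported in $\eta b\le y\le Kb$, and choose $\phi_-=\psi\theta$ and $\phi_+=\psi f$ with $f=E\theta/(2W)$. By Eq. (2),

$$Q=h^2\int\rho\left(|\nabla\theta|^2+|\nabla f|^2\right)+\int\left(2\rho^2f^2-2E\rho f\theta\right).$$

On this support $\rho\simeq W\simeq Fy$ uniformly, so the last integral is $[-\frac12+o(1)]E^2\int\theta^2$. The term in $\nabla f$ is negligible, because

$$h^2\rho|\nabla f|^2\le C_\eta(E/b)^2\left(h^2\rho|\nabla\theta|^2+E^2\theta^2\right).$$

With $y=bz$, Lemma 2 applies to $Q/h^2$ with $\alpha=F$, $w=z$ and $B=-\frac12$. The resulting operator is (16) on $(\eta,K)$, with $\gamma=1/(2F)$.

Smooth functions with compact support away from the origin are dense in $H^1(\mathbb R^2)$. We may therefore let $\eta\to0$ and $K\to\infty$ to find

$$\liminf b^2\mathcal N\ge\frac1{4\pi}\oint\frac{\pi^2}{32F^2}\,d\sigma .$$

*Upper bound.* Localize to $y\ge Kb/2$ and $y\le Kb$, with $\Lambda\le Ch^2/(Kb)^2$ supported in the overlap. By Eq. (12), the first region contributes at most $Cb^{-2}K^{-1/2}$. The second region contains the edge of the condensate and its whole exterior.

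Fix a small $\eta>0$. Since $L_-\ge\eta L_-\ge\eta(\rho-W)$, we have

$$L_+-\Lambda\ge P:=2\rho+\eta(\rho-W)-\Lambda .$$

Here $\Lambda=o(\rho)$ uniformly. By Lemma 1(c), $P\ge(2-C\eta)\rho$ for $y\ge-d$. For $y<-d$ we have $P\ge-\eta W$. In particular $P\ge c\eta d$ everywhere. Minimizing pointwise over $\phi_+$ gives

$$Q^\Lambda[\phi]\ge\langle\phi_-,L_-\phi_-\rangle-\int\left(E^2/P+\Lambda\right)\phi_-^2 . \tag{17}$$

Write $\phi_-=\psi\theta$. For any fixed $\beta\ge1$, we claim that

$$\int_{y<\beta d}\phi_-^2\le\frac Cd\langle\phi_-,L_-\phi_-\rangle+Cd\int_{\beta d<y<2\beta d}\theta^2 . \tag{18}$$

To see this, localize $L_-$ with cutoffs that vary in $-2d<y<-d$. We have $L_-\ge0$, and $-W\ge cd$ for $y\le-d$. Hence

$$\int_{y<-2d}\phi_-^2\le\frac Cd\langle\phi_-,L_-\phi_-\rangle+C\int_{-2d<y<-d}\phi_-^2 .$$

The one-dimensional Poincaré inequality along the normals gives

$$\int_{-2d<y<\beta d}\theta^2\le Cd^2\int_{-2d<y<2\beta d}|\nabla\theta|^2+C\int_{\beta d<y<2\beta d}\theta^2 .$$

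In the strip $-2d<y<2\beta d$ we have $cd\le\rho\le Cd$. These facts, with Eq. (2) and $h^2=d^3$, prove Eq. (18).

Inserting Eq. (18) into Eq. (17) yields

$$Q^\Lambda\ge\Big(1-C_\eta\frac{E^2}{d^2}\Big)h^2\!\int_{y>\beta d}\!\rho|\nabla\theta|^2-\int_{y>\beta d}\!\Big(\frac{E^2}{2-C\eta}+\Lambda\rho\Big)\theta^2-C_\eta E^2\!\int_{\beta d<y<2\beta d}\!\theta^2 .$$

Set $z=(y-\beta d)/b$. By Lemma 1(a), we can choose $\beta$ so that $\rho\ge[1-o(1)]Fbz$ for $0<z<K$. The last integral extends over the shrinking interval $0<z<\beta d/b$. By Eq. (13), the last term is therefore $o(1)$ times the gradient term. Consequently

$$\frac{Q^\Lambda}{h^2}\ge\oint\!\int_0^K\Big\{[1-o(1)]Fz\big(|\partial_z\theta|^2+b^2|\nabla_\sigma\theta|^2\big)-\Big(\frac{1+C\eta}2+\frac{CFz}{K^2}\Big)\theta^2\Big\}dz\,d\sigma .$$

Lemma 2 now gives the operator (16) on $(0,K)$, with $\gamma=(1+C\eta)/(2F)$, lowered by $C/K^2$. Before this shift it is bounded below by $-\frac12z^{-1}\partial_zz\partial_z-2\gamma^2$, so it has $O(K)$ eigenvalues below $C/K^2$. It follows that

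$$\limsup b^2\mathcal N\le\frac{(1+C\eta)^2}{4\pi}\oint\frac{\pi^2}{32F^2}\,d\sigma+O(K^{-1/2}).$$

Letting $\eta\to0$ and $K\to\infty$ completes the proof of Eq. (15).

## V. SEMICLASSICAL APPROXIMATION AND SCALING BEHAVIOR

### A. The error bound

We prove part (iii) by bracketing on cubes whose size grows with the distance from $\Sigma$. Choose a fixed cube, of side greater than $E_1$, outside which $W<-E_1$. Its exterior contributes no states. Inside it define

$$J=|W|+E,\qquad\tau=\left(\frac{h^2}{E^2J}\right)^{1/4},\qquad l=\tau J=(h/E)^{1/2}J^{3/4}.$$

For $E\ge C_0d$ with $C_0$ large, $\tau\le(d/E)^{3/4}$ is small. Also $l\ge d$ and $|\nabla l|\le C$.

Subdivide dyadically until the side of each cube is at most the minimum of $l$ on that cube. Because $l$ is Lipschitz, each side is then comparable to $l$ at every point of the cube. The values of $J$ within a cube are also comparable, and $W$ varies there by $O(\tau J)$.

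On each cube we compare $M$ with the value at the center of the Thomas-Fermi matrix

$$M_{TF}=\begin{pmatrix}2W_++W_-&-E\\-E&W_-\end{pmatrix}.$$

Its lower eigenvalue is $-p$, where $p=\sqrt{W_+^2+E^2}-|W|\le CE^2/J$. Its upper eigenvalue is at least $J$. There are three cases, according to the value of $W$ at the center.

1. If $W<-2E$, both $M$ and $M_{TF}$ are positive throughout the cube.

2. If $-2E\le W\le E$, then $J\le3E$. By Lemma 1(a), the diagonal entries differ by $O(\tau E)=O(\tau E^2/J)$.

3. If $W>E$, the first diagonal entries differ by $O(\tau J)$. By Lemma 1(a), the second ones differ only by $O(h^2/J^2)=O(\tau^4E^2/J)$. Throughout this range the first entry exceeds the second by at least $J/2$. The derivative of the lower eigenvalue with respect to the first entry is therefore $O(E^2/J^2)$. Its derivative with respect to the second entry is at most 1.

In cases 2 and 3, it follows that $M$ lies between two constant matrices with lower eigenvalues $-p+O(\tau E^2/J)$ and positive upper eigenvalues. The same is true of $M_{TF}$ at every point of the cube.

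Constant matrices can be diagonalized. In a cube of side $a$, the number of Dirichlet or Neumann eigenvalues of $-h^2\nabla^2$ below $p$ is

$$\frac{a^3p_+^{3/2}}{6\pi^2h^3}+O\left(1+\frac{a^2p_+}{h^2}\right).$$

Since $lE/(h\sqrt J)=\tau^{-1}$, this remainder and the effect of the uncertainty in $p$ are both $O(\tau^{-2})$ per cube. Summing over the cubes gives

$$|\mathcal N-\mathcal N^{sc}|\le C\int\frac{dx}{\tau^2l^3}=C\left(\frac Eh\right)^{5/2}\int\frac{dx}{J^{7/4}}\le Ch^{-5/2}E^{7/4}. \tag{19}$$

The integrals run over the fixed cube, and the last step uses $F>0$ on $\Sigma$.

For $H_{HF}$, the potential $2\rho-W$ differs from the central value of $|W|$ by $O(\tau J)$. Only cubes with $|W|\le2E$ at the center contribute, and the same bound follows. By Eq. (6), both semiclassical counts are at least $ch^{-3}E^{5/2}$ for $E\le E_1$. This proves Eq. (10).

### B. The scaling function

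To prove part (i), apply the preceding results to $W=1-|x|^2/4$. Here $F=1$ and $\Sigma$ has area $16\pi$. Equation (14) says that $d^2\mathcal N(sd)\to16\pi\Phi(s)$ and that this limit is finite.

By the variational principle for sums of eigenvalues, $\Phi$ is a supremum of affine functions of $s$. It is therefore convex and continuous. It is also even, and hence nondecreasing for $s>0$.

Let $s_n\to0$. Choose $h_n\to0$ so fast that $E_n=s_nd_n$ satisfies $E_n/h_n\to\infty$ and

$$d_n^2\mathcal N(E_n)-16\pi\Phi(s_n)=o(s_n^4).$$

Equation (15) applies along this sequence and gives $\Phi(s_n)\simeq\pi s_n^4/128$. With monotonicity, this also shows that $\Phi(s)>0$ for $s>0$.

For $s_n\to\infty$, choose $h_n$ so small that $E_n\to0$ and the same difference tends to zero. Equations (6) and (10) then give the second limit in Eq. (8).

For part (ii), note that every admissible sequence has a subsequence along which $E/d$ tends to zero, to a positive number, or to infinity. In the first two cases, Eq. (9) follows from Eq. (15) or Eq. (14), together with Eq. (6) and part (i). In the third, it follows from Eq. (10) and $G(\infty)=1$.

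### C. Harmonic traps

For a harmonic trap take $R=(2\mu/m\bar\omega^2)^{1/2}$. Then

$$W=1-V,\qquad V=\sum_i(\omega_i/\bar\omega)^2x_i^2,\qquad h=\frac{\hbar\bar\omega}{2\mu}.$$

For every repulsive coupling, $\mu>\frac32\hbar\bar\omega$, so $h<1/3$.

To prove part (iv), let $E/h\to\infty$. Along a subsequence with $E$ bounded, $h\to0$ and part (ii) applies. It remains to treat $E\to\infty$, where the average of $G$ tends to 1.

Because $0\le\rho\le1$, Eq. (4) places $\mathcal N$ between the numbers of levels of $-h^2\nabla^2+V$ below $E-2$ and below $E+1$. Similarly, the quantity $p$ in the integrand of $\mathcal N^{sc}$ lies between $E-1-V$ and $E+1-V$. Hence $\mathcal N$ and $\mathcal N^{sc}$ both equal

$$\frac{E^3}{48h^3}\,[1+O(1/E)],$$

uniformly in $h$. The same argument applies to $\mathcal N_{HF}$. This completes the proof of the theorem. ∎

The surface average is simple in this case. Label the points of $\Sigma$ by unit vectors $\mathbf n$ through $x_i=\bar\omega n_i/\omega_i$, and put $\omega_{\mathbf n}^2=\sum_i\omega_i^2n_i^2$. Then $F=2\omega_{\mathbf n}/\bar\omega$ and $d\sigma/F=d\Omega/2$. Equation (9) becomes

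$$\mathcal N(\epsilon)\simeq\mathcal N^{sc}(\epsilon)\int\frac{d\Omega}{4\pi}\,G\!\left(\frac{\epsilon}{(\hbar^2\omega_{\mathbf n}^2\mu)^{1/3}}\right). \tag{20}$$

Its two low-energy limits are

$$\mathcal N(\epsilon)\simeq\begin{cases}\dfrac{\pi^2}8\,\mathcal A\left(\dfrac\epsilon{\hbar\bar\omega}\right)^4,&\hbar\bar\omega\ll\epsilon\ll\epsilon_s,\\[3mm]\dfrac{64}{15\pi}\,\dfrac{\mu^{1/2}\epsilon^{5/2}}{(\hbar\bar\omega)^3},&\epsilon_s\ll\epsilon\ll\mu,\end{cases}\qquad\mathcal A=\int\frac{d\Omega}{4\pi}\frac{\bar\omega}{\omega_{\mathbf n}} . \tag{21}$$

In Ref. [1] the deformation of the trap enters the density of states only through $\bar\omega$. This property is lost below $\epsilon_s$. For example, a cigar with $\lambda=\omega_z/\omega_\perp<1$ has

$$\mathcal A=\frac{\lambda^{1/3}\arccos\lambda}{\sqrt{1-\lambda^2}} .$$

The spherical case $\mathcal A=1$ can be checked against the hydrodynamic spectrum $\omega^2=\bar\omega^2(2n^2+2n\ell+3n+\ell)$ of Ref. [2]. To leading order, branch $n$ has $(\epsilon/\hbar\bar\omega)^4/(2n+1)^2$ states below $\epsilon$. The sum over $n$ gives the coefficient $\pi^2/8$.

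## VI. HARTREE-FOCK THEORY AND THERMAL ENERGY

Choosing $\phi_+=\phi_-$ in Eq. (4) shows that $\mathcal N\ge\mathcal N_{HF}$ at every energy. The theorem measures the difference.

For small fixed $\eta$, Lemma 1 gives $H_{HF}\ge\rho+\eta(\rho-W)\ge cd$. Thus HF theory has no states at all in the range of Eq. (15), although $\mathcal N\to\infty$ there. At higher energy, Eqs. (6) and (10) give

$$\frac{\mathcal N(\epsilon)}{\mathcal N_{HF}(\epsilon)}\longrightarrow2\qquad(\epsilon_s\ll\epsilon\ll\mu) \tag{22}$$

for every trap shape. This factor is implicit in the semiclassical integrals, and Eq. (10) transfers it to the exact spectra.

At fixed $\epsilon/\mu$ the limiting ratio is $\mathcal N^{sc}/\mathcal N^{sc}_{HF}$, which is strictly greater than 1. In a harmonic trap it tends to 1 for $\epsilon\gg\mu$.

The value 2 is approached slowly. In a harmonic trap the volume per unit $W$ is $2\pi(1-W)_+^{1/2}$, and

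$$\int_0^\infty\big[(1-W)_+^{1/2}-1\big]W^{-3/2}\,dW=-\pi .$$

By dominated convergence, the next term of $\mathcal N^{sc}$ at small $E$ is therefore $-(2\sqrt2/3)(\epsilon/\hbar\bar\omega)^3$. The relative correction to $\mathcal N_{HF}^{sc}$ is only $O(E)$. Hence

$$\frac{\mathcal N^{sc}}{\mathcal N^{sc}_{HF}}=2-\frac{5\sqrt2\,\pi}{16}\sqrt E+o(\sqrt E).$$

There is no conflict with the numerical example of Ref. [1]. With $\mu=8.41\,\hbar\bar\omega$ one has $\epsilon_s\approx2\,\hbar\bar\omega$, so neither range in Eq. (21) is developed. Equation (22) shows that the agreement with HF theory found there does not persist at low energy as the condensate grows.

Finally, consider independent quasiparticles with the zero-temperature spectrum of a harmonic trap. With $f(t)=t/(e^t-1)$, their thermal energy $U$ satisfies

$$U+k_BT=k_BT\int_0^\infty\mathcal N(k_BTt)\,|f'(t)|\,dt .$$

The term $k_BT$ on the left accounts for the zero mode. The theorem and the monotonicity of $\mathcal N$ give, at all energies,

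$$\mathcal N\le C\big[1+(E/h)^4\big],\qquad\mathcal N\le C\big[1+h^{-3}(E^{5/2}+E^3)\big].$$

These bounds justify dominated convergence in the first and second ranges of Eq. (21), respectively. Using $\int_0^\infty t^\nu|f'|\,dt=\nu\,\Gamma(\nu+1)\zeta(\nu+1)$, we find

$$U\simeq\begin{cases}12\pi^2\zeta(5)\,\mathcal A\,\dfrac{(k_BT)^5}{(\hbar\bar\omega)^4},&\hbar\bar\omega\ll k_BT\ll\epsilon_s,\\[3mm]\dfrac{20\,\zeta(7/2)}{\sqrt\pi}\,\dfrac{\mu^{1/2}(k_BT)^{7/2}}{(\hbar\bar\omega)^3},&\epsilon_s\ll k_BT\ll\mu .\end{cases} \tag{23}$$

The second line is the known semiclassical law [3,5], now with its range of validity. At lower temperature it is replaced by a $T^5$ law that does not depend on the interaction strength.

## VII. SUMMARY

We have proved an asymptotic formula, Eq. (9), for the number of Bogoliubov excitations of a condensate in a smooth three-dimensional trap. In a harmonic trap it holds at all energies far above the oscillator energy and for any repulsion. Well below the chemical potential the count is a surface integral of one universal function, which passes from an $\epsilon^4$ law to the $\epsilon^{5/2}$ law at the scale $\epsilon_s$. The semiclassical approximation holds far above this scale, with the error bound (10), and fails far below it. For $\epsilon_s\ll\epsilon\ll\mu$, Hartree-Fock theory accounts for half of the states.

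The results concern the Bogoliubov equations in a trap of fixed shape. We have not obtained a rate of convergence for $\epsilon\lesssim\epsilon_s$. Between its two limits, $\Phi$ is specified by the parameter-free one-dimensional problem in Eq. (7), which we have not evaluated numerically.
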